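\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\td}{\mathsf{td}}
\newcommand{\vi}{\mathsf{vi}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PiR}{$\Pi$-$\mathrm{R}$}
\newcommand{\ISR}{\textsc{Independent Set Reconfiguration}}
\newcommand{\DSR}{\textsc{Dominating Set Reconfiguration}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\cA}{\mathcal{A}}

\title{A Hardness Meta-Theorem for Combinatorial Reconfiguration\\ on Graphs of Constant Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gima, Ito, Kobayashi, and Otachi [ESA 2022] constructed a monadic second-order formula whose reconfiguration problem under token jumping is PSPACE-complete on graphs of constant treedepth. They asked about the complexity of natural problems parameterized by treedepth, in particular the reconfiguration of independent sets and of dominating sets.

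We prove that both problems are PSPACE-complete on graphs of constant treedepth. We then classify the reconfiguration of induced subgraphs for every hereditary graph property $\Pi$. If $\Pi$ contains all edgeless graphs but not all graphs, the problem is PSPACE-complete on graphs of constant treedepth. In the remaining cases it is fixed-parameter tractable parameterized by treedepth. The hard side includes feedback vertex sets, odd cycle transversals, and planarizing sets, and it yields a PSPACE analogue of the Lewis--Yannakakis theorem. Finally, each of the hard hereditary problems is solvable in polynomial time on graphs of constant vertex integrity. The exponent can be made independent of the vertex integrity if and only if linear space can be simulated in subexponential time.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of a combinatorial problem and must decide whether small changes, each producing another solution, lead from the first to the second~\cite{Ito11}. The standard example is \ISR{} under the \emph{token jumping} rule, where a change replaces one vertex of an independent set by another vertex~\cite{KMM12}.

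Structural restrictions on the graph help much less here than they do for optimization problems. Wrochna~\cite{Wrochna18} proved that \ISR{} is PSPACE-complete on graphs of constant bandwidth, and hence of constant pathwidth and treewidth. His graphs contain long paths, along which a computation is laid out. Bounding the \emph{treedepth} excludes long paths, and the same paper shows that this makes homomorphism reconfiguration tractable.

Gima, Ito, Kobayashi, and Otachi~\cite{GIKO} studied vertex sets defined in monadic second-order logic (MSO). They obtained fixed-parameter algorithms for neighborhood diversity, for vertex cover number, and for treedepth plus the number of tokens. For treedepth alone they proved PSPACE-completeness, using a formula designed to simulate another reconfiguration problem. This left open the possibility that the problems actually studied in the field are tractable. Their paper ends by asking about independent sets and dominating sets.

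There is a good reason to expect tractability. A large graph of small treedepth contains many identical pieces attached to a small separator. A token on the separator forbids the same vertices in all these pieces, so it cannot count them. The token number provides only an inequality, because subsets of independent sets are independent. One would therefore hope to move identical pieces in unison and delete all but a few.

We show that one inequality is enough to count exactly. This gives PSPACE-hardness for both problems in the question, and for every nondegenerate hereditary property as well.

\subsection{Our results}

A graph property $\Pi$ is \emph{hereditary} if it is closed under taking induced subgraphs. We write \PiR{} for the token jumping problem whose feasible sets are those inducing a graph in $\Pi$. Complementing the sets gives the equivalent problem for deletion sets. For example, the properties of being edgeless, acyclic, and bipartite correspond to vertex covers, feedback vertex sets, and odd cycle transversals. The following condition determines the complexity:
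\[
  \text{$\Pi$ contains every edgeless graph, but not every graph.} \tag{$\star$}
\]
We prove the following.
\begin{enumerate}
  \item \ISR{} is PSPACE-complete on graphs of constant treedepth (Theorem~\ref{thm:isr}).
  \begin{itemize}
    \item So are \DSR{} and its total and connected variants (Corollary~\ref{cor:dom}).
  \end{itemize}
  \item For every hereditary $\Pi$ satisfying $(\star)$, \PiR{} is PSPACE-complete on graphs of constant treedepth. For every other hereditary $\Pi$, it is fixed-parameter tractable parameterized by treedepth (Theorem~\ref{thm:dichotomy}).
  \begin{itemize}
    \item On general graphs, \PiR{} is PSPACE-hard unless $\Pi$ is finite or contains all graphs (Corollary~\ref{cor:LY}).
  \end{itemize}
  \item For every hereditary $\Pi$ satisfying $(\star)$, \PiR{} is solvable in polynomial time on graphs of constant vertex integrity. A single exponent suffices for all values of the parameter if and only if $\mathrm{DSPACE}(n)\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{\varepsilon n})$ (Theorem~\ref{thm:vi}).
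\end{enumerate}
The hardness results also hold under the token addition and removal rule, by Proposition~\ref{prop:tar}. Together with the algorithm of~\cite{GIKO} for vertex cover number, these results give the complexity at each step of the chain from vertex cover number through vertex integrity to treedepth.

The main new tool is a gadget that we call a \emph{turnstile}. A controller of constant size is attached to arbitrarily many identical switches, and all of them share one budget. A switch that starts to flip pays a toll, and the budget covers only one toll. Thus \emph{at most} one switch starts. Halfway through, when no other switch can start, it receives a rebate. The controller needs this rebate to advance, so \emph{at least} one switch must have started. Each step of the controller therefore flips exactly one switch.

\subsection{Related work}

The first algorithmic meta-theorem for reconfiguration, due to Mouawad, Nishimura, Raman, and Wrochna~\cite{MNRW14}, takes treewidth plus the length of the sequence as the parameter. Eickmeyer et al.~\cite{Eickmeyer26} recently complemented the meta-theorems of~\cite{MNRW14,GIKO} with further lower bounds for first-order and MSO formulas.

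For independent sets, van der Zanden~\cite{Zanden15} extended Wrochna's theorem to planar subcubic graphs of constant bandwidth. Abbas, Hamieh, Mouawad, and Slim~\cite{AHMS26} proved NP-hardness at treewidth four. Both constructions contain arbitrarily long paths. Our result is incomparable with theirs, since our constant is much larger than four. On the positive side, the problem is fixed-parameter tractable parameterized by modular-width~\cite{BHLOO20}. Bousquet et al.~\cite{BDMMP25} proved hardness for dominating sets on graphs of bounded treewidth under token sliding, a rule we do not consider.

Lewis and Yannakakis~\cite{LY80} proved that vertex deletion is NP-hard for every nontrivial hereditary property. Mouawad et al.~\cite{MNRSS17} gave parameterized lower bounds for reconfiguration with a family of hereditary properties.

Two parts of our proof adapt earlier ideas. Section~\ref{sec:switch} writes names in unary and compares them by moving units between gadgets, as in the hardness proof of~\cite{GIKO}. Section~\ref{sec:obstruction} uses the ordering of graphs and the gadget of~\cite{LY80}. For properties that are not closed under disjoint union, Lewis and Yannakakis take many copies of the input. In reconfiguration, the copies could take turns using a single permitted violation, so we need a different argument (Section~\ref{sec:anchor}).

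\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and properties are closed under isomorphism. We write $G+H$ for a disjoint union and $rG$ for the disjoint union of $r$ copies of $G$.

\subparagraph*{Problem definitions.}
Given a family of \emph{feasible} vertex sets, a \emph{$\TJ$-sequence} is a sequence $S_0,\dots,S_\ell$ of feasible sets in which each set arises from its predecessor by removing one vertex and adding another. An instance $\langle G,S,S'\rangle$ consists of a graph and two feasible sets of equal size. It is a yes-instance if a $\TJ$-sequence joins $S$ and $S'$. In \PiR{}, a set $X$ is feasible if $G[X]\in\Pi$.

The next fact relates token jumping to \emph{token addition and removal}. It is stated in~\cite{KMM12} for independent sets.

\begin{proposition}[\cite{KMM12}]\label{prop:tar}
Suppose that subsets of feasible sets are feasible. Two feasible sets of size $k$ are joined by a $\TJ$-sequence if and only if they are joined by single additions and removals through feasible sets of size at least $k-1$.
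\end{proposition}
\begin{proof}
A jump is a removal followed by an addition. Conversely, any two $k$-subsets of one feasible set are joined by jumps. Consecutive sets of size at least $k$ share a $k$-subset, and the two neighbors in the sequence of a set of size $k-1$ are equal or one jump apart.
\end{proof}

\subparagraph*{Graph parameters.}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ lie on a common root-to-leaf path. Its depth is the largest number of vertices on such a path. The \emph{treedepth} $\td(G)$ is the least possible depth. The \emph{vertex integrity} $\vi(G)$ is the minimum, over $X\subseteq V(G)$, of $|X|$ plus the largest order of a component of $G-X$. With $\vc$ denoting the vertex cover number, $\td(G)\le\vi(G)\le\vc(G)+1$.

Ding~\cite{Ding92} proved that graphs excluding a fixed path as a subgraph are well-quasi-ordered by the induced subgraph relation. We use the following consequence.

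\begin{proposition}[\cite{Ding92}]\label{prop:ding}
For every hereditary $\Pi$ and every $d$, there is a finite set of graphs such that a graph of treedepth at most $d$ belongs to $\Pi$ if and only if it contains none of them as an induced subgraph.
\end{proposition}

Hence, on graphs of constant treedepth, feasibility can be tested in polynomial time, and \PiR{} is in PSPACE by Savitch's theorem. The domination problems are in PSPACE for the same reason.

\subparagraph*{Constraint logic.}
An \emph{AND/OR graph} is a cubic graph with edge weights such that the weights at each vertex are $1,1,2$ or $2,2,2$. An orientation is \emph{legal} if the edges entering each vertex have total weight at least $2$.

\begin{proposition}[\cite{HD05}]\label{prop:ncl}
Given two legal orientations of an AND/OR graph, it is PSPACE-complete to decide whether one can be turned into the other by reversing one edge at a time, keeping the orientation legal.
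\end{proposition}

\section{PSPACE-completeness on graphs of constant treedepth}

This section answers the question of Gima et al. We have not optimized the constant.

\begin{theorem}\label{thm:isr}
\ISR{} is PSPACE-complete on graphs of treedepth at most $378$.
\end{theorem}

We first prove hardness for a model in which a controller flips exactly one bit per step. Next we enforce this rule with a single budget. We then encode the result by weighted independent sets, and finally remove the weights.

\subsection{Switch systems}\label{sec:switch}

A \emph{switch system} consists of:
\begin{itemize}
  \item a digraph $K$, called the \emph{controller}, whose vertices are \emph{states} and which may have loops and parallel arcs;
  \item a set $B$ of \emph{bits}, and a subset $B_a\subseteq B$ for each arc $a$ of $K$;
  \item a set of \emph{conflicts}, each forbidding either a pair of values of two distinct bits, or a state together with a value of one bit.
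\end{itemize}
A \emph{configuration} is a pair $(q,\beta)$ of a state $q$ and an assignment $\beta\colon B\to\{0,1\}$ that violates no conflict. A \emph{step} joins configurations $(q,\beta)$ and $(q',\beta')$ if there is an arc $a=(q,q')$ such that $\beta'$ arises from $\beta$ by raising exactly one bit of $B_a$ from $0$ to $1$. Steps may be taken in either direction, so traversing $a$ backwards lowers one bit of $B_a$. The \emph{conflict graph} has vertex set $B$, and two bits are adjacent if they occur in a common conflict.

We start from a reformulation of Proposition~\ref{prop:ncl}, similar to the sliding token construction in~\cite{HD05}. Let $F$ be a graph whose vertex set is partitioned into classes $V_1,\dots,V_r$. A \emph{transversal} is an independent set with exactly one vertex in each class. Two transversals are \emph{adjacent} if they differ in exactly one class.

\begin{lemma}\label{lem:transversal}
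Deciding whether two transversals are joined by a sequence of adjacent transversals is PSPACE-hard, even when $F$ is a disjoint union of stars.
\end{lemma}
\begin{proof}
Take an AND/OR graph. For each edge $e=uv$, create the class $\{(e,u),(e,v)\}$, where $(e,v)$ means that $e$ points to $v$. For each vertex $v$, create the class of all pairs $(v,W)$ such that $W$ is an inclusion-minimal set of edges at $v$ of total weight at least $2$. Join $(v,W)$ to $(e,u)$ for every $e=uv\in W$. The sets $W$ at one vertex are pairwise disjoint. Thus each $(e,u)$ has at most one neighbor, and $F$ is a disjoint union of stars.

A transversal is a legal orientation together with a choice of a set $W$ of incoming edges at each vertex. The orientations of adjacent transversals differ in at most one edge. Conversely, all transversals with the same orientation are connected, since the sets $W$ can be changed independently. To simulate a legal reversal of an edge $e$ pointing to $v$, first choose at $v$ a set $W$ of incoming edges avoiding $e$, and then change the choice in the class of $e$.
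\end{proof}

\begin{lemma}\label{lem:switch}
Reachability between two configurations of a switch system is PSPACE-hard, even when the controller is a directed path with three arcs and the conflict graph has treedepth at most $4$.
\end{lemma}
\begin{proof}
Let $F$ and $V_1,\dots,V_r$ be as in Lemma~\ref{lem:transversal}. For each $v\in V_j$, create two bits $\full_v$ and $\emp_v$, and $j$ further bits called the \emph{cells} of $v$. The conflicts express three rules.
\begin{itemize}
  \item If $\full_v=1$, then every cell of $v$ is $1$.
  \item If $\emp_v=1$, then every cell of $v$ is $0$.
  \item If $uv\in E(F)$, then $\full_u$ and $\full_v$ are not both $1$.
\end{itemize}
As $v$ has a cell, $\full_v$ and $\emp_v$ are never both $1$. The controller is the path
\[
  q_3\xrightarrow{\ \text{cells}\ }q_2\xrightarrow{\ \emp\text{ bits}\ }q_1\xrightarrow{\ \full\text{ bits}\ }q_0,
\]
where each arc $a$ is labeled by $B_a$. To obtain an elimination forest of the conflict graph, arrange the $\full$ bits according to a depth-$2$ elimination forest of $F$. Put $\emp_v$ below $\full_v$, and the cells of $v$ below $\emp_v$. The depth is at most $4$.

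For an independent set $T$ of $F$, define $\beta_T$ as follows. If $v\in T$, then $\full_v$ and the cells of $v$ are $1$, and $\emp_v=0$. If $v\notin T$, all these values are reversed. We claim that transversals $T$ and $T'$ are connected if and only if $(q_0,\beta_T)$ and $(q_0,\beta_{T'})$ are.

Suppose that $T'=T-u+v$ for distinct $u,v\in V_j$. Lower $\full_u$ and then $\emp_v$, arriving at $q_2$. Make $j$ round trips to $q_3$, each lowering a cell of $u$ and raising a cell of $v$. Then raise $\emp_u$ and $\full_v$. This violates no conflict and ends in $(q_0,\beta_{T'})$.

Conversely, let $T$ be a transversal and follow any sequence of steps from $(q_0,\beta_T)$ until it first returns to $q_0$. The first step lowers some $\full_u$, the last raises some $\full_v$, and no other step changes a $\full$ bit. The set $T'=T-u+v$ is independent by the third rule. Each arc has been traversed equally often in both directions, so the numbers of raised $\emp$ bits and of raised cells are the same as at the start. There are thus $|V(F)|-r$ raised $\emp$ bits, none at a vertex of $T'$. It follows that the final assignment is $\beta_{T'}$. Counting raised cells shows that $u$ and $v$ have equally many cells, so they are in the same class. Hence $T'$ is a transversal equal or adjacent to $T$, and the claim follows by induction.
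\end{proof}

\subsection{The turnstile}

A \emph{walker system} has a finite set of \emph{walkers}. Each walker has its own undirected graph, called its \emph{track}, whose vertices are its \emph{positions}. Every position $p$ has a \emph{cost} $c(p)\in\{0,1,2\}$. Some pairs of positions of different walkers are in \emph{conflict}, and there is an integer \emph{budget} $C$. A \emph{placement} $\pi$ selects one position for each walker so that no two are in conflict and the total cost $c(\pi)$ is at most $C$. A \emph{move} changes one placement into another by moving a single walker along an edge of its track.

Given a switch system, we build a walker system with one walker for the controller and one for each bit.

\paragraph{Tracks and costs.}
The track of the controller is obtained from $K$ by replacing each arc $a=(q,q')$ with a path $q,a_1,a_2,a_3,q'$. Each position $a_2$ has cost $2$, and all its other positions have cost $0$.

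The track of a bit is the path $0,1,\dots,6$, with the following costs and logical values. Position $3$ has no value.
\[
\begin{array}{l|ccccccc}
  \text{position} & 0&1&2&3&4&5&6\\ \hline
  \text{cost}     & 1&2&2&0&2&2&1\\
  \text{value}    & 0&0&0&-&1&1&1
\end{array}
\]
A bit is \emph{active} if it is at one of the positions $1,\dots,5$. The budget is $C=|B|+1$. We call $c(\pi)-|B|$ the \emph{excess} of $\pi$, so the budget says that the excess is at most $1$. A bit contributes $0$ to the excess when inactive, $-1$ at position $3$, and $+1$ at its other active positions.

\paragraph{Conflicts.}
Each conflict of the switch system is imposed on all positions having the values in question. A conflict involving a state $q$ applies only to the controller position $q$. In addition, we restrict the positions of active bits according to the position of the controller:
\[
\begin{array}{l|cccc}
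  \text{position of the controller} & \text{a state of }K & a_1 & a_2 & a_3\\ \hline
  \text{bits that may be active}    & B & B_a & B_a & B_a\\
  \text{permitted active positions} & 1,2,4,5 & 2,3 & 3 & 3,4
\end{array}
\]
Each of these restrictions is a conflict between one controller position and one bit position.

The \emph{standard placement} of a configuration $(q,\beta)$ puts the controller at $q$ and each bit $x$ at $6\beta(x)$. Its excess is $0$.

\begin{lemma}\label{lem:turnstile}
Two configurations are connected by steps if and only if their standard placements are connected by moves. Moreover, every placement reachable from a standard placement has cost at least $C-2$.
\end{lemma}
\begin{proof}
A step along $a=(q,q')$ that raises $x$ is simulated as follows, with all other bits staying in place.
\[
\begin{array}{l|ccccccccccc}
  \text{controller} & q&q&q&a_1&a_1&a_2&a_3&a_3&q'&q'&q'\\
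  \text{bit }x      & 0&1&2&2&3&3&3&4&4&5&6\\ \hline
  \text{excess}     & 0&1&1&1&-1&1&-1&1&1&1&0
\end{array}
\]
The restrictions on active bits are respected. No inherited conflict arises, since both ends of the step are configurations. The reverse step is simulated by the reverse sequence.

Now consider any sequence of moves from a standard placement. A bit becomes active only by entering position $1$ or $5$. At that moment the controller is at a state of $K$, where every active bit contributes $+1$ to the excess. So no other bit is active then. Consequently, \emph{at most one bit is active at any time}. The excess is therefore always at least $-1$, which proves the bound on the cost.

When the controller is at a state of $K$, no bit is at position $3$. The state and the values of the bits then form a configuration, which we say is \emph{displayed}. It cannot change while the controller stays put.

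Consider an excursion of the controller into the positions $a_1,a_2,a_3$ of an arc $a=(q,q')$, lasting until it next reaches a state. Positions $1$ and $5$ are forbidden during the excursion, so no bit starts or stops being active.

If no bit is active, the controller cannot enter $a_2$, as the excess would be $2$. It leaves by the edge on which it entered, and the displayed configuration is unchanged.

Otherwise exactly one bit $x$ is active, and $x\in B_a$. The controller can cross the edge $qa_1$ only while $x$ is at position $2$, and the edge $a_3q'$ only while $x$ is at position $4$. At each end of the excursion, the displayed configuration therefore has either state $q$ and $x=0$, or state $q'$ and $x=1$. No other bit has moved. The two configurations are thus equal or joined by a step.
\end{proof}

\subsection{Weighted independent sets}

Let $G$ be a graph with vertex weights $w$. A \emph{$\theta$-sequence} is a sequence of independent sets, each of weight at least $\theta$, in which consecutive sets differ by the addition or removal of one vertex.

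We call $\langle G,w,\theta,I,I'\rangle$ a \emph{tight instance} if
\begin{itemize}
  \item $w\colon V(G)\to\{1,\dots,7\}$, and $\theta$ is a positive integer;
  \item $I$ and $I'$ are independent sets of weight greater than $\theta$; and
  \item every set reachable from $I$ by a $\theta$-sequence has weight at most $\theta+9$.
\end{itemize}
It is a yes-instance if a $\theta$-sequence joins $I$ and $I'$. The last condition will be essential in Section~\ref{sec:hereditary}.

Take the walker system constructed above, and let $m=|B|+1$ be the number of walkers. We use the familiar fact that two tokens in the complement of a graph trace out a walk in that graph (see, e.g.,~\cite{BDPT23}). A \emph{link} of a walker is either a singleton $\{p\}$, where $p$ is one of its positions, or an edge $\{p,p'\}$ of its track. The \emph{gadget} of the walker has a vertex for each position and a vertex for each link. Two vertices of the gadget are adjacent unless they are a position and a link containing that position.

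Let $G$ consist of all gadgets, with an additional edge between any two conflicting positions. Set
\[
  w(p)=7-c(p),\qquad w(\{p\})=7,\qquad w(\{p,p'\})=7-\max\{c(p),c(p')\}\quad(p\ne p'),
\]
and let $\theta=7(2m-1)-C$. For a placement $\pi$, let $I_\pi$ contain $p$ and $\{p\}$ for each position $p$ selected by $\pi$. This set is independent and has weight $14m-c(\pi)\ge\theta+7$.

\begin{lemma}\label{lem:weighted}
Let $\sigma$ and $\sigma'$ be standard placements. Then $\langle G,w,\theta,I_\sigma,I_{\sigma'}\rangle$ is a tight instance. It is a yes-instance if and only if $\sigma$ and $\sigma'$ are connected by moves.
\end{lemma}
\begin{proof}
Suppose that a move from $\pi$ to $\pi'$ takes a walker from $p$ to $p'$, and let $e=\{p,p'\}$. Starting from $I_\pi$, remove $\{p\}$, add $e$, remove $p$, add $p'$, remove $e$, and add $\{p'\}$. All these sets are independent. The gadget of the moving walker always contributes at least $7-\max\{c(p),c(p')\}$, so the total weight is at least
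\[
  7(2m-1)-\max\{c(\pi),c(\pi')\}\ge\theta .
\]

For the converse, note that an independent set contains at most one position and at most one link from each gadget. Call it \emph{complete} if it has $2m$ vertices. We show inductively that every second set of a $\theta$-sequence from $I_\sigma$ is complete, and that its positions form a placement reachable from $\sigma$.

Let $X$ be such a complete set, with placement $\pi$. By Lemma~\ref{lem:turnstile},
\begin{equation}\label{eq:ceiling}
  w(X)\le 14m-c(\pi)\le 14m-C+2=\theta+9 .
\end{equation}
No vertex can be added to $X$. Every vertex has weight at least $5$, so two removals in a row are impossible too. The sequence therefore removes one vertex and, if it continues, adds a vertex of the same gadget. This gives a complete set $X'$.

If $X'$ has the same positions as $X$, we are done. Otherwise a position $p$ was replaced by $p'\ne p$, and the link that remained in their gadget is the track edge $\{p,p'\}$. Let $\pi'$ be the new selection of positions. It has no conflict because $X'$ is independent. The intermediate set satisfies
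\[
  \theta\le w(X\cap X')\le 7(2m-1)-\max\{c(\pi),c(\pi')\},
\]
so $c(\pi')\le C$. Hence $\pi'$ is a placement one move from $\pi$. This completes the induction, and tightness follows from~\eqref{eq:ceiling}.
\end{proof}

\begin{corollary}\label{cor:tight}
It is PSPACE-hard to decide tight instances with $\td(G)\le54$.
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem:switch}, \ref{lem:turnstile}, and~\ref{lem:weighted}. All constructions take polynomial time. The controller has $13$ positions and $25$ links, and each bit has $7$ positions and $13$ links. Links have no neighbors outside their own gadget.

Start an elimination forest with a path on the controller positions. Below it, attach a path on the controller links, and also a depth-$4$ elimination forest of the conflict graph. Replace each bit in this forest by a path on its positions. Below the last of these positions, attach a further path on the links of the bit. The depth is at most $13+4\cdot7+13=54$.
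\end{proof}

\subsection{Removing the weights}

For an integer $g\ge1$, let $G^{(g)}$ be obtained from $G$ by replacing each vertex $v$ with $g\,w(v)$ pairwise nonadjacent copies. Copies of $u$ and $v$ are adjacent exactly when $uv\in E(G)$. Let $\pr$ map each copy to its original. If $Y$ is independent in $G^{(g)}$, then $\pr(Y)$ is independent in $G$ and $|Y|\le g\,w(\pr(Y))$. For a tight instance,
\[
  \td(G^{(g)})\le7g\,\td(G)\qquad\text{and}\qquad\vi(G^{(g)})\le7g\,\vi(G).
\]

\begin{lemma}\label{lem:blowup}
The following hold for every $g\ge1$.
\begin{enumerate}
  \item[(a)] Suppose that a $\theta$-sequence joins $I$ and $I'$. Any sets $S\subseteq\pr^{-1}(I)$ and $S'\subseteq\pr^{-1}(I')$ of the same size $k\le g\theta+1$ are joined by a $\TJ$-sequence of independent sets.
  \item[(b)] If $Y$ and $Y'$ are independent in $G^{(g)}$ and $|Y\cap Y'|>g(\theta-1)$, then a $\theta$-sequence joins $\pr(Y)$ and $\pr(Y')$.
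\end{enumerate}
\end{lemma}
\begin{proof}
For (a), enlarge $S$ to $\pr^{-1}(I)$, follow the $\theta$-sequence by adding or removing copies one at a time, and shrink to $S'$. All sets have size at least $\min\{k,g\theta\}\ge k-1$, so Proposition~\ref{prop:tar} applies.

For (b), the set $\pr(Y\cap Y')$ has integer weight greater than $\theta-1$ and is contained in both projections. Remove vertices from $\pr(Y)$ down to this set, and then add vertices up to $\pr(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isr}]
Take an instance from Corollary~\ref{cor:tight}. The graph $G^{(1)}$ has treedepth at most $7\cdot54=378$. Choose $S\subseteq\pr^{-1}(I)$ and $S'\subseteq\pr^{-1}(I')$ of size $\theta+1$. If the tight instance is a yes-instance, Lemma~\ref{lem:blowup}(a) gives a $\TJ$-sequence from $S$ to $S'$. Conversely, extend such a sequence by $\pr^{-1}(I)$ at the start and $\pr^{-1}(I')$ at the end. Consecutive sets share at least $\theta$ vertices, so Lemma~\ref{lem:blowup}(b) gives a $\theta$-sequence from $I$ to $I'$.
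\end{proof}

\subsection{A by-product: Dominating sets}

The classical reduction from vertex covers to dominating sets, used for reconfiguration in~\cite{Haddadan16}, barely changes the treedepth. With two extra vertices it covers three variants at once.

\begin{corollary}\label{cor:dom}
The reconfiguration problems for dominating sets, total dominating sets, and connected dominating sets are PSPACE-complete on graphs of treedepth at most $380$.
\end{corollary}
\begin{proof}
Let $\langle G,S,S'\rangle$ be an instance constructed for Theorem~\ref{thm:isr}, with $G=(V,E)$ and $|S|=k$. For each $e\in E$, add a vertex $v_e$ adjacent to both ends of $e$. Add also a vertex $z$ adjacent to all of $V$, and a leaf $z'$ adjacent to $z$. The treedepth increases by at most $2$.

Since $E\ne\emptyset$, for each independent set $X$ of $G$ the set $(V\setminus X)\cup\{z\}$ is a connected and total dominating set. We use the sets obtained from $S$ and $S'$ as the endpoints. A $\TJ$-sequence of independent sets then gives a $\TJ$-sequence for each of the three problems.

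Conversely, let $D_0,\dots,D_\ell$ be a $\TJ$-sequence of dominating sets between these endpoints. Obtain $C_i$ from $D_i$ by discarding $z,z'$ and replacing each $v_e$ with a fixed end of $e$. Each $C_i$ is a vertex cover of $G$. Every $D_i$ meets $\{z,z'\}$, so
\[
  |C_{i-1}\cup C_i|\le|D_{i-1}\cup D_i|-1=|V|-k+1 .
\]
Thus consecutive independent sets $V\setminus C_{i-1}$ and $V\setminus C_i$ share at least $k-1$ vertices. By Proposition~\ref{prop:tar}, a $\TJ$-sequence joins $S$ and $S'$.
\end{proof}

\section{A dichotomy for hereditary properties}\label{sec:hereditary}

We now classify all hereditary properties. No definability assumption is needed.

\begin{theorem}\label{thm:dichotomy}
Let $\Pi$ be a hereditary property.
\begin{enumerate}
  \item If $\Pi$ satisfies $(\star)$, there is a constant $d$ such that \PiR{} is PSPACE-complete on graphs of treedepth at most $d$.
  \item Otherwise, \PiR{} is fixed-parameter tractable parameterized by treedepth. (If $\Pi$ is undecidable, the algorithm is nonuniform.)
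\end{enumerate}
\end{theorem}

The second part follows from known results. If $\Pi$ contains all graphs, every instance is a yes-instance. Suppose that $\Pi$ omits the edgeless graph on $s$ vertices. As $G$ is $\td(G)$-colorable, feasible sets have size $k\le s\cdot\td(G)$. Feasibility of a $k$-set is expressed by a first-order formula $\phi$ listing the $k$-vertex graphs in $\Pi$. We can then apply the theorem of~\cite{GIKO} that token jumping for an MSO formula $\phi$ is fixed-parameter tractable parameterized by $\td(G)+k+|\phi|$.

For the first part, fix a hereditary $\Pi$ satisfying $(\star)$. By Corollary~\ref{cor:tight}, it suffices to prove the following lemma.

\begin{lemma}\label{lem:transfer}
A tight instance with graph $G$ can be transformed in polynomial time into an equivalent instance of \PiR{} with graph $G^*$. Here $\td(G^*)$ is bounded in terms of $\Pi$ and $\td(G)$, and $\vi(G^*)$ is bounded in terms of $\Pi$ and $\vi(G)$.
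\end{lemma}

\subsection{A least obstruction}\label{sec:obstruction}

This subsection follows the method of Lewis and Yannakakis~\cite{LY80}. For a connected graph $H$ and a vertex $x$, list the orders of the components of $H-x$ in nonincreasing order. The \emph{rank} of $H$ is the lexicographically least such list over all $x$, where a proper prefix counts as smaller. Nonincreasing finite lists of positive integers are well-ordered in this way, and only finitely many graphs share a rank. Breaking ties arbitrarily gives a well-order $\prec$ on connected graphs up to isomorphism. Its least element is $K_1$.

Let $J$ be the least connected graph such that some graph with all components $\preceq J$ lies outside $\Pi$. By $(\star)$, $J$ exists and $J\ne K_1$. Let $\cA$ be the class of graphs all of whose components are $\prec J$. Then $\cA$ is closed under disjoint union, $\cA\subseteq\Pi$, and
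\begin{equation}\label{eq:obstruction}
  rJ+P\notin\Pi\quad\text{for some $r\ge1$ and some $P\in\cA$.}
\end{equation}
Fix a vertex $x$ attaining the rank of $J$, the vertex set $D$ of a largest component of $J-x$, and a vertex $y\in D$.

Given a graph $F$, orient its edges arbitrarily and construct $F^J$ as follows.
\begin{itemize}
  \item For each vertex $v$, attach a copy of $J-D$ by identifying $x$ with $v$.
  \item Replace each arc $(u,v)$ by a copy of $J[D\cup\{x\}]$, identifying $x$ with $u$ and $y$ with $v$.
\end{itemize}
Let $N=V(F^J)\setminus V(F)$ be the set of new vertices. The \emph{territory} of $v\in V(F)$ consists of $v$, the new vertices of the copy attached to $v$, and the new vertices of the copies for arcs leaving $v$. The territories partition $V(F^J)$. For every edge $uv$ of $F$, the union of the territories of $u$ and $v$ contains an induced copy of $J$.

\begin{lemma}\label{lem:rank}
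If $Y$ is independent in $F$, then $F^J[Y\cup N]\in\cA$.
\end{lemma}
\begin{proof}
Let $H$ be a component of $F^J[Y\cup N]$. If $H$ avoids $Y$, it is isomorphic to a connected subgraph of $J-x$. It then has at most $|D|$ vertices, so all entries of its rank are less than $|D|$, and $H\prec J$.

Otherwise $H$ contains exactly one vertex $v\in Y$, because each copy used in the construction meets $Y$ at most once. The components of $H-v$ are the components of $J-x$ other than $D$, once each, together with subgraphs of copies of $J[D\setminus\{y\}]$. None has more than $|D|$ vertices, and fewer have exactly $|D|$ vertices than in $J-x$. Again $H\prec J$.
\end{proof}

\subsection{Anchors}\label{sec:anchor}

A graph in $\Pi$ may contain many disjoint copies of $J$, provided there are edges between them. For example, if $\Pi$ is the class of graphs with no induced $2K_2$, then $J=K_2$, yet $\Pi$ contains all complete bipartite graphs. We use up this freedom by adding a fixed graph, called an \emph{anchor}.

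An \emph{$s$-bundle} is a graph whose vertex set can be partitioned into $s$ sets, each inducing a copy of $J$. The edges between these sets are arbitrary.

\begin{lemma}\label{lem:anchor}
There is an integer $s\ge1$ such that, for every $b\ge0$, some graph $Z$ has the following properties.
\begin{enumerate}
  \item[(a)] $Z+A\in\Pi$ for every $A\in\cA$.
  \item[(b)] $Z'+Q\notin\Pi$ whenever $Q$ is an $s$-bundle and $Z'$ is obtained from $Z$ by deleting at most $b$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an integer $\rho\ge0$ \emph{tolerated} if, for every $t\ge1$ and every $A\in\cA$, there are $t$-bundles $Q_1,\dots,Q_\rho$ with $Q_1+\dots+Q_\rho+A\in\Pi$. Zero is tolerated. By~\eqref{eq:obstruction} and heredity, no $\rho\ge r$ is tolerated. Let $\rho$ be the largest tolerated integer. Since $\rho+1$ is not tolerated, there are $s\ge1$ and $A_0\in\cA$ such that
\begin{equation}\label{eq:saturated}
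  Q_1+\dots+Q_{\rho+1}+A_0\notin\Pi\quad\text{for all $s$-bundles $Q_1,\dots,Q_{\rho+1}$.}
\end{equation}

Now fix $b$. Up to isomorphism, finitely many graphs $R$ are disjoint unions of $\rho$ many $(s+b)$-bundles. We claim that one of them satisfies $R+A\in\Pi$ for all $A\in\cA$. Otherwise, choose for each $R$ a graph $A_R\in\cA$ with $R+A_R\notin\Pi$, and let $A$ be the disjoint union of all the $A_R$. Then $A\in\cA$ and $R+A\notin\Pi$ for every $R$. This contradicts the fact that $\rho$ is tolerated.

Take such a graph $R$ and set $Z=R+(b+1)A_0$. Property (a) holds by the choice of $R$. After at most $b$ deletions, each bundle of $R$ retains $s$ of its copies of $J$, and some copy of $A_0$ is untouched. Property (b) follows from~\eqref{eq:saturated} and heredity.
\end{proof}

The order of the quantifiers matters: $s$ does not depend on $b$. We can therefore choose the factor $g$ from $s$, and then $b$ from $g$.

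\subsection{Proof of Lemma~\ref{lem:transfer}}

\paragraph{Construction.}
Take $s$ from Lemma~\ref{lem:anchor}, set
\[
  g=4s+2,\qquad b=9g+2s+1,
\]
and let $Z$ be the corresponding anchor. These objects and $J$ depend only on $\Pi$, so they are constants of the reduction.

Given a tight instance $\langle G,w,\theta,I,I'\rangle$, let $F=G^{(g)}$ and $G^*=F^J+Z$. Choose $Y\subseteq\pr^{-1}(I)$ and $Y'\subseteq\pr^{-1}(I')$ of size $g\theta$, and put
\[
  S=Y\cup N\cup V(Z),\qquad S'=Y'\cup N\cup V(Z).
\]
By Lemmas~\ref{lem:rank} and~\ref{lem:anchor}(a), adding $N\cup V(Z)$ to any independent set of $F$ gives a feasible set. In particular, $S$ and $S'$ are feasible.

The new vertices of each copy in $F^J$ attach only to one vertex of $F$ or to the two ends of one edge. In an elimination forest of $F$, we can hang them as a path below the deepest of those vertices. Hence
\[
  \td(G^*)\le7g\,\td(G)+|V(J)|+|V(Z)| .
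\]
Next let $t=\vi(F)\le7g\,\vi(G)$, witnessed by a set $X$. A component of $F-X$ has at most $t$ vertices and is incident with at most $t^2$ edges. Deleting the same set $X$ from $G^*$ shows that $\vi(G^*)\le t+(t+t^2)|V(J)|+|V(Z)|$.

We show that $\langle G^*,S,S'\rangle$ is a yes-instance if and only if the tight instance is.

\paragraph{The if direction.}
Lemma~\ref{lem:blowup}(a) gives a $\TJ$-sequence of independent sets of $F$ from $Y$ to $Y'$. Add $N\cup V(Z)$ to each of its sets.

\paragraph{The only-if direction.}
Let $S_0,\dots,S_\ell$ be a $\TJ$-sequence from $S$ to $S'$. Let $U_i$ be the set of vertices of $F$ whose entire territory lies in $S_i$, and let $d_i=|V(Z)\setminus S_i|$. Each other territory has a vertex outside $S_i$, so $|S_i|\le|U_i|+|N|+|V(Z)|-d_i$. Since $|S_i|=|S|$, we obtain
\begin{equation}\label{eq:count}
  |U_i|\ge g\theta+d_i .
\end{equation}
A jump removes only one vertex, so $|U_{i-1}\setminus U_i|\le1$ and $d_i\le d_{i-1}+1$.

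We prove by induction that $d_i\le b-1$, and that there is an independent set $Y_i\subseteq U_i$ of $F$ such that $|U_i\setminus Y_i|\le2s$ and $\pr(Y_i)$ is reachable from $I$ by a $\theta$-sequence.

For $i=0$ we have $d_0=0$, and we take $Y_0=U_0=Y$. Its projection is a subset of $I$ of weight at least $\theta$, and is therefore reachable.

Let $i\ge1$. Then $d_i\le b$. Suppose that $F[U_i]$ has a matching of size $s$. The territories of the matched vertices contain $s$ disjoint induced copies of $J$, which together induce an $s$-bundle inside $S_i\cap V(F^J)$. By Lemma~\ref{lem:anchor}(b) and heredity, $S_i$ is infeasible, a contradiction.

Thus a maximal matching of $F[U_i]$ has fewer than $s$ edges. Removing its vertices from $U_i$ leaves an independent set $Y_i$ with $|U_i\setminus Y_i|\le2s$. By~\eqref{eq:count},
\[
  |Y_{i-1}\cap Y_i|\ge|U_{i-1}\cap U_i|-4s\ge g\theta-1-4s>g(\theta-1).
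\]
Lemma~\ref{lem:blowup}(b) shows that $\pr(Y_i)$ is reachable from $I$. Tightness now gives $|Y_i|\le g(\theta+9)$. Using~\eqref{eq:count} again,
\[
  d_i\le|U_i|-g\theta\le9g+2s=b-1 .
\]
This completes the induction.

Finally, $Y_\ell\subseteq U_\ell=Y'$. The reachable set $\pr(Y_\ell)$ is thus a subset of $I'$, and adding the missing vertices reaches $I'$. This proves Lemma~\ref{lem:transfer} and Theorem~\ref{thm:dichotomy}.\qed

\subsection{A by-product: General graphs}

\begin{corollary}\label{cor:LY}
Let $\Pi$ be hereditary. If $\Pi$ is finite up to isomorphism or contains all graphs, then \PiR{} is solvable in polynomial time. Otherwise it is PSPACE-hard.
\end{corollary}
\begin{proof}
If $\Pi$ is finite, feasible sets have bounded size and can all be listed. If $\Pi$ contains all graphs, the answer is always yes. In the remaining case, Ramsey's theorem shows that $\Pi$ contains all edgeless graphs or all complete graphs. So $(\star)$ holds for $\Pi$ or for the class of complements of graphs in $\Pi$. Apply Theorem~\ref{thm:dichotomy}, complementing the input graph in the second case.
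\end{proof}

\section{\PiR{} parameterized by vertex integrity}

For vertex cover number, the meta-theorem of~\cite{GIKO} and Proposition~\ref{prop:ding} solve \PiR{} in polynomial time with an exponent independent of the parameter. We now determine what happens for vertex integrity, which lies between vertex cover number and treedepth.

\begin{theorem}\label{thm:vi}
Let $\Pi$ be a hereditary property satisfying $(\star)$. For each fixed $t$, \PiR{} is solvable in polynomial time on graphs of vertex integrity at most $t$. Moreover, the following are equivalent.
\begin{enumerate}
  \item[(i)] There is a constant $c$ such that, for each fixed $t$, \PiR{} is solvable in time $O(n^c)$ on $n$-vertex graphs of vertex integrity at most $t$.
  \item[(ii)] Every language decidable in linear space is decidable in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

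In particular, unless (ii) holds, \ISR{} is not fixed-parameter tractable parameterized by vertex integrity.

\subsection{The upper bounds}

Fix $t$, and let $\langle G,S,S'\rangle$ be an instance with $\vi(G)\le t$ and $n\ge2$ vertices. In linear time we find a set $X$ such that $X$ and all components of $G-X$ have at most $t$ vertices each~\cite{DDH16}. Number the vertices of $X$.

Two components have the same \emph{type} if some isomorphism between them preserves membership in $S$, membership in $S'$, and adjacency to each vertex of $X$. The number of possible types depends only on $t$. For each component, fix such an isomorphism onto a representative of its type. The \emph{profile} of a set $R\subseteq V(G)$ records $R\cap X$ and, for each type and each vertex subset $W$ of its representative, the number of components of that type on which $R$ corresponds to $W$.

Two sets with the same profile are related by an automorphism of $G$ that permutes components. Any jump from one can therefore be copied from the other. Also, $S$ and $S'$ are the only sets with their respective profiles. Consider the undirected graph whose vertices are the profiles of feasible sets, with two profiles adjacent if they are realized by sets one jump apart. The instance is a yes-instance if and only if the profiles of $S$ and $S'$ are connected in this graph.

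This question is determined by $G[X]$ and the two profiles. These data can be computed in time $O(n^2)$, and their binary encoding has length $m\le\gamma_t\log_2 n$ for a constant $\gamma_t$. There are $2^{O(m)}$ profiles. Adjacency can be tested in space $O(m)$, since a jump affects at most two components. So can feasibility. Indeed, if the forbidden graphs of Proposition~\ref{prop:ding} for treedepth $t$ have at most $h$ vertices, then feasibility is unchanged when all counts are truncated at $h$.

Undirected reachability is in logarithmic space~\cite{Reingold08}, so the encoded question is decidable in space $O(m)$. It is thus decidable in time $2^{O(m)}$, which is polynomial in $n$. If (ii) holds, taking $\varepsilon=1/\gamma_t$ reduces this time to $O(n)$. Hence (ii) implies (i).

\subsection{The lower bound}

Assume (i). Let $L$ be decidable in linear space, and fix $\delta>0$. We use the standard simulation of a tape by counters~\cite{FMR68}.

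Take a deterministic machine for $L$ that, on inputs of length $n$, works on one binary tape of at most $\gamma n$ cells, initially holding an encoding of the input. Divide the tape into $\lceil\gamma/\delta\rceil$ blocks of $\lambda=\lceil\delta n\rceil$ cells. Represent each block by two stacks, one for the cells to the left of the head and one for the remaining cells. Store each stack as a binary number with an extra leading $1$. Pushing and popping amount to doubling and halving, which need one auxiliary counter. The finite control remembers which block contains the head.

This gives a deterministic counter program that depends only on $L$ and $\delta$. The input determines the initial counter values, and all values during the run are at most $M=2^{\lambda+1}$. Each nonhalting state $q$ has one instruction of one of two forms:
\begin{itemize}
  \item increment counter $j$ and go to $q'$;
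  \item if counter $j$ is zero go to $q'$, and otherwise decrement it and go to $q''$.
\end{itemize}
We make the program clear all counters before it halts in its unique accepting state.

We turn the program into a switch system. Counter $j$ is a set $B_j$ of $M$ bits, and its value is the number of raised bits. An increment becomes an arc $(q,q')$ with bit set $B_j$. A decrement becomes an arc $(q'',q)$ with bit set $B_j$. For the zero branch of $q$, add a state $\hat q$ and arcs $(q,\hat q)$ and $(q',\hat q)$, both with bit set $\{z\}$. Here $z$ is one additional bit, initially $0$. The state $\hat q$ conflicts with the value $1$ of every bit of $B_j$. Thus $z$ is raised exactly at the added states, and the controller can pass through $\hat q$ exactly when counter $j$ is zero.

The initial configuration encodes the input. The target is the accepting state with all bits $0$. An accepting run gives a sequence of steps between them. Conversely, any such sequence projects to forward and backward steps of the program. The program is deterministic and halts in the target, so both kinds of step preserve the property that the forward run reaches the target (cf.~\cite{LP82}). Hence the two configurations are connected if and only if the input belongs to $L$.

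Apply Lemmas~\ref{lem:turnstile} and~\ref{lem:weighted}. The conflict graph has no edges, so deleting the controller gadget from the resulting graph leaves components of $20$ vertices. The size of that gadget depends only on $L$ and $\delta$. Lemma~\ref{lem:transfer} then gives an equivalent instance of \PiR{} whose vertex integrity is bounded in terms of $\Pi$, $L$, and $\delta$.

The switch system has $O(2^{\delta n})$ bits and conflicts, and the reductions run in polynomial time with exponents independent of $\delta$. By (i), $L$ is decidable in time $O(2^{c'\delta n})$ for a constant $c'$ independent of $\delta$. Since $\delta>0$ was arbitrary, (ii) follows. This proves Theorem~\ref{thm:vi}.\qed

\section{Conclusion}

Under token jumping, bounding the treedepth does not make the reconfiguration of independent sets or dominating sets easier than it is on general graphs. Unless $\mathrm{P}=\mathrm{PSPACE}$, a hereditary property is tractable for this parameter only when it imposes no constraint or forces the number of tokens to be bounded. The dependence on the number of tokens in the treedepth algorithm of~\cite{GIKO} is therefore necessary for each of the other hereditary properties individually.

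Our constants are large, and the proof of Lemma~\ref{lem:anchor} gives no explicit bound for a general property. What is the least treedepth at which token jumping of independent sets becomes hard? The turnstile also creates large complete bipartite minors, so our proof says nothing about planar graphs. Is token jumping of independent sets on planar graphs fixed-parameter tractable parameterized by treedepth?

\end{document}
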